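\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\Ks}{\mathbf{K}}
\newcommand{\Rs}{\mathbf{R}}
\newcommand{\Ys}{\mathbf{Y}}
\newcommand{\GLs}{\mathbf{GL}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
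\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Almost fine gradings over Henselian rings]{Almost fine gradings and classification of gradings over arbitrary fields and Henselian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 17A01; Secondary 13J15, 14L15, 16W50, 17B70}

\keywords{Grading; classification; split torus; Henselian ring; Greenberg transform.}

\begin{abstract}
Elduque and Kochetov proved that each group grading on a finite-dimensional algebra over an algebraically closed field is induced from a unique almost fine grading by an admissible homomorphism, itself unique up to the Weyl group. We extend this theorem to all fields and, more generally, to algebras that are finitely presented modules over a Henselian local ring. No smoothness or flatness is assumed. The result is optimal: the theorem holds over a commutative ring if and only if that ring is a finite product of Henselian local rings. The main step is a conjugacy theorem for split tori in an arbitrary finitely presented affine group scheme over a Henselian local ring.
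\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Many algebras whose gradings are of interest are not defined over an algebraically closed field. Among them are real Lie algebras, finite rings, orders and Lie lattices over the $p$-adic integers, and algebras depending on formal parameters. In such settings, gradings are usually classified one family of algebras at a time: see, for instance, \cite{BKR} for the classical real Lie algebras and \cite{HS} for incidence algebras over commutative rings.

For a finite-dimensional algebra $\cA$ over an algebraically closed field, a general method was found by A.~Elduque and M.~Kochetov \cite{EK}. They refine a grading by means of a maximal torus of its stabilizer, and call the resulting gradings \emph{almost fine}. Let $\{\Gamma_i\}_{i\in I}$ represent the equivalence classes of almost fine group gradings on $\cA$, with universal groups $U(\Gamma_i)$ and Weyl groups $W(\Gamma_i)$. Their main result \cite[Theorem~4.3]{EK} says that, for every group $G$, induction of gradings gives a bijection
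\begin{equation}\label{eq:main}
\coprod_{i\in I}\Adm\bigl(U(\Gamma_i),G\bigr)/W(\Gamma_i)\longrightarrow
\{G\text{-gradings on }\cA\}/\text{isomorphism}.
\end{equation}
Here $\Adm$ denotes the set of \emph{admissible} homomorphisms (Definition~\ref{df:admissible}).

In this paper we determine exactly which rings of scalars support this theorem. We first describe almost fine gradings in terms that make sense over any commutative ring $R$ (Definition~\ref{df:almost_fine} and Proposition~\ref{prop:field}). We then prove that \eqref{eq:main} is bijective whenever $R$ is a finite product of Henselian local rings and $\cA$ is a finite algebra over $R$ in the sense of \S\ref{sse:gradings} (Theorem~\ref{th:main}). This covers all fields, all Artinian rings, the rings $\ZZ_p$, and rings of formal or convergent power series. The module $\cA$ need not be free, and $G$ need not be abelian. Conversely, over any other commutative ring the statement fails, already for an associative algebra (Theorem~\ref{th:converse}).

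Over a field, the extension is obtained by combining the argument of \cite{EK} with the Borel--Tits theorem on maximal split tori \cite[Theorem~C.2.3]{CGP}. Such tori were used by Y.~Cornulier \cite[\S 2.2]{Cor} to study gradings by free abelian groups over fields of characteristic $0$. Over a local ring, conjugacy of maximal split tori is known for reductive group schemes \cite[Exp.~XXVI, 6.16]{SGA3}, and for smooth affine group schemes over a Henselian ring it can be lifted from the residue field by the methods of \cite[Exp.~XI]{SGA3}.

These results do not suffice for our purpose. The automorphism functor of $\cA$ need not be representable, and when it is, it need not be smooth or even flat. Nor do gradings lift from the residue field: the domain $\ZZ_p[\sqrt p]$ has no nontrivial $\ZZ$-grading, but its reduction modulo $p$ has one. We therefore prove a conjugacy theorem with no hypothesis of smoothness or flatness (Theorem~\ref{th:tori}). Its proof uses a Greenberg transform at each Artinian level, followed by strong Artin approximation. The Greenberg transform was applied to conjugacy questions by A.~Stasinski \cite{Sta}, for reductive group schemes over Artinian local rings with algebraically closed residue field.

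When all operations are unary and $G$ is trivial, our theorem becomes the Krull--Schmidt theorem (Example~\ref{ex:KS}). The connection between that theorem and the Henselian property, due to R.G.~Swan and E.G.~Evans \cite{Eva}, is the model for our characterization of the ground rings.

Section~\ref{se:prelim} fixes terminology and states the two theorems on which we rely. Section~\ref{se:tori} deals with split tori in group schemes. In Section~\ref{se:almost_fine} we return to algebras and construct the canonical almost fine refinement of a grading. The classification is derived in Section~\ref{se:classification}, and its converse in Section~\ref{se:converse}.

Throughout, $R$ is a commutative associative ring with $1$. Local rings are not assumed to be Noetherian.

\section{Preliminaries on gradings and Henselian rings}\label{se:prelim}

The notions in \S\ref{sse:gradings} are those of \cite[Chapter~1]{EKmon} and \cite[\S 2]{EK}, with modules in place of vector spaces.

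\subsection{Gradings, universal groups and Weyl groups}\label{sse:gradings}

An \emph{algebra} over $R$ is an $R$-module $\cA$ with a family of multilinear operations $\varphi\colon\cA^n\to\cA$, where $n=n(\varphi)\ge 0$. We call $\cA$ \emph{finite} if it is finitely presented as a module and, in case $R$ is not Noetherian, has finitely many operations. Over a field, the finite algebras are thus the finite-dimensional ones, with any number of operations.

A \emph{grading} $\Gamma$ on $\cA$ is a set of nonzero submodules $\{\cA_s\}_{s\in S}$, its \emph{components}, such that $\cA=\bigoplus_{s\in S}\cA_s$ and each $\varphi(\cA_{s_1},\ldots,\cA_{s_n})$ lies in a component. The \emph{support} $S$ is finite if $\cA$ is finite. A \emph{$G$-grading} is a decomposition $\cA=\bigoplus_{g\in G}\cA_g$ with $\varphi(\cA_{g_1},\ldots,\cA_{g_n})\subset\cA_{g_1\cdots g_n}$. Its nonzero terms form a grading, and gradings of this form are called \emph{group gradings}, or \emph{abelian group gradings} if $G$ can be taken abelian. The group $\Aut(\cA)$ acts on gradings and on $G$-gradings. Its orbits are the \emph{equivalence} classes of gradings and the \emph{isomorphism} classes of $G$-gradings, respectively.

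If each component of $\Gamma$ lies in a component of $\Gamma'$, then $\Gamma$ is a \emph{refinement} of $\Gamma'$ and $\Gamma'$ is a \emph{coarsening} of $\Gamma$.

The \emph{universal group} $U(\Gamma)$ has generating set $S$, with a relation $s_1\cdots s_n=s$ for each inclusion $0\ne\varphi(\cA_{s_1},\ldots,\cA_{s_n})\subset\cA_s$. A homomorphism $\alpha\colon U(\Gamma)\to G$ \emph{induces} the $G$-grading ${}^\alpha\Gamma$ in which $\cA_s$ has degree $\alpha(s)$. In view of the relations, $\alpha\mapsto{}^\alpha\Gamma$ is a bijection from $\Hom(U(\Gamma),G)$ onto the set of $G$-gradings that are coarsenings of $\Gamma$. If $G$ is abelian, we may replace $U(\Gamma)$ by its abelianization $U_\ab(\Gamma)$. We denote by $L(\Gamma)$ the quotient of $U_\ab(\Gamma)$ by its torsion subgroup, and by $\pi_\Gamma\colon U(\Gamma)\to L(\Gamma)$ the natural map.

Let $\Aut(\Gamma)$ be the group of automorphisms of $\cA$ that permute the components of $\Gamma$, and let $\Stab(\Gamma)$ be the subgroup that preserves each of them. The \emph{Weyl group} $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$ acts on $S$, and hence on $U(\Gamma)$, $U_\ab(\Gamma)$ and $L(\Gamma)$. If $\psi\in\Aut(\Gamma)$ has class $w$, so that $\psi(\cA_s)=\cA_{w(s)}$, then
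\begin{equation}\label{eq:weyl}
\psi({}^\alpha\Gamma)={}^{\alpha\circ w^{-1}}\Gamma.
\end{equation}

\subsection{Compatible gradings}\label{sse:compatible}

Two gradings $\Gamma$ and $\Gamma'$ are \emph{compatible} if the projections onto the components of $\Gamma$ commute with those onto the components of $\Gamma'$. This happens if and only if they have a common refinement. In that case the nonzero intersections of their components form the coarsest common refinement, denoted $\Gamma\wedge\Gamma'$. A third grading is compatible with $\Gamma\wedge\Gamma'$ if and only if it is compatible with both $\Gamma$ and $\Gamma'$.

By a \emph{lattice grading} we mean a $\ZZ^a$-grading for some $a\ge 0$. If $\Lambda$ and $\Lambda'$ are compatible lattice gradings, then $\Lambda\wedge\Lambda'$ is again one. A $\ZZ^a$-grading is the coarsest common refinement of the $\ZZ$-gradings induced by the $a$ coordinate projections.

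\subsection{Henselian rings and split tori}\label{sse:tools}

A local ring $R$ is \emph{Henselian} if $R[X]/(f)$ is a product of local rings for every monic $f\in R[X]$. We refer to \cite[\S\S 18.5--18.8]{EGA} for these rings and for (strict) henselization. In particular, the henselization of a local ring of a finitely generated $\ZZ$-algebra is excellent \cite[18.7.6]{EGA}.

The first result we need is a consequence of the strong approximation property of excellent Henselian local rings \cite{PP,Pop}; see also \cite[Theorem~3.16 and Corollary~3.17]{Ron}.

\begin{theorem}[Pfister--Popescu, Popescu]\label{th:approx}
Let $(R,\frm)$ be an excellent Henselian local ring. If a finite system of polynomial equations over $R$ has a solution in $R/\frm^n$ for every $n\ge 1$, then it has a solution in $R$.
\end{theorem}

The solutions for different $n$ are not required to be related to each other. The second result is \cite[Theorem~C.2.3]{CGP}.

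\begin{theorem}[Borel--Tits]\label{th:BT}
Let $\Hs$ be a smooth connected affine group scheme over an arbitrary field $k$. Then the maximal $k$-split tori of $\Hs$ are conjugate under $\Hs(k)$.
\end{theorem}

\section{Conjugacy of split tori over Henselian rings}\label{se:tori}

\subsection{Coordinates on an Artinian ring}

We want to regard an Artinian local ring as an affine space over its residue field. For perfect residue fields this is Greenberg's construction \cite{Gre}, and versions for imperfect ones are developed in \cite{BS}. We prove directly the form that will be needed.

\begin{lemma}\label{lm:greenberg}
Let $(R,\frm)$ be an Artinian local ring with residue field $k$, and let $k_s$ be a separable closure of $k$. If $\chr k=p>0$, assume $[k:k^p]<\infty$. Then there exist a commutative ring scheme $\Rs$ over $k$, whose underlying scheme is an affine space, and a homomorphism $\tau\colon\Gm\to\Rs^\times$ over $k$ such that:
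\begin{enumerate}
\item[(i)] $\Rs(k)=R$;
\item[(ii)] a Laurent polynomial over $R$ in $m$ variables is zero if it vanishes at $(\tau(a_1),\ldots,\tau(a_m))$ for all $a_1,\ldots,a_m\in k_s^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chr k=0$, a coefficient field makes $R$ a finite-dimensional $k$-algebra. For a commutative $k$-algebra $C$, set $\Rs(C)=R\otimes_kC$ and $\tau(a)=1\otimes a$. Then (ii) follows by expanding the coefficients in a $k$-basis of $R$.

Let $\chr k=p$, and let $R'$ be the strict henselization of $R$. This is a faithfully flat local $R$-algebra with maximal ideal $\frm R'$ and residue field $k_s$. Writing $V_i=\frm^i/\frm^{i+1}$, we have $\frm^iR'/\frm^{i+1}R'=V_i\otimes_kk_s$. Fix $n$ with $\frm^{n+1}=0$, and put $q_i=p^{n-i}$ for $0\le i\le n$.

Since $p\in\frm$, a congruence $x\equiv y$ modulo $\frm^jR'$, with $j\ge 1$, implies $x^p\equiv y^p$ modulo $\frm^{j+1}R'$. Therefore, for $a\in k_s$ and $r\in\frm^i$, the element
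\[
\langle a,r\rangle_i:=\tilde a^{\,q_i}r\in\frm^iR'
\]
does not depend on the lift $\tilde a\in R'$ of $a$. It lies in $R$ if $a\in k$. For $i>n$ we interpret this symbol as $0$.

Choose finitely many $r_{ij}\in\frm^i$ whose classes form a basis of $V_i$ over $k^{q_i}$. As $k_s/k$ is separable algebraic, $k_s=k\otimes_{k^{q_i}}k_s^{q_i}$, so these classes also form a basis of $V_i\otimes_kk_s$ over $k_s^{q_i}$. Let $M$ be the number of pairs $(i,j)$. The map
\[
\theta\colon (k_s)^M\to R',\qquad (a_{ij})\mapsto\sum_{i,j}\langle a_{ij},r_{ij}\rangle_i,
\]
is bijective. Indeed, the class of an element modulo $\frm R'$ determines the $a_{0j}$; after the corresponding terms are subtracted, the class modulo $\frm^2R'$ determines the $a_{1j}$; and so on. For the same reason, $\theta$ maps the points with coordinates in $k$ onto $R$.

We will show that the ring operations are polynomial in these coordinates. Fix $m$, and let $\cF_i$ be the additive group of functions $(k_s)^m\to R'$ generated by the functions
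\[
\langle P,r\rangle_l\colon x\mapsto\langle P(x),r\rangle_l,\qquad
l\ge i,\quad r\in\frm^l,\quad P\in k[X_1,\ldots,X_m].
\]
Then $\cF_{n+1}=0$. Also, $\cF_0$ is a ring, because
\[
\langle P,r\rangle_i\,\langle Q,r'\rangle_l=\langle P^{p^l}Q^{p^i},rr'\rangle_{i+l}.
\]

For $i\le n$ and $r\in\frm^i$, write $r=\sum_j\langle c_j,r_{ij}\rangle_i+r'$ with $c_j\in k$ and $r'\in\frm^{i+1}$. Since $\langle P,r'\rangle_i=\langle P^p,r'\rangle_{i+1}$, we get
\begin{equation}\label{eq:rule1}
\langle P,r\rangle_i\equiv\sum_j\langle c_jP,r_{ij}\rangle_i\pmod{\cF_{i+1}}.
\end{equation}
We also have
\begin{equation}\label{eq:rule2}
\langle P+Q,r\rangle_i\equiv\langle P,r\rangle_i+\langle Q,r\rangle_i\pmod{\cF_{i+1}}.
\end{equation}
To see this, lift $P(x)+Q(x)$ by a sum of lifts and use the binomial formula. An integer $0<c<q_i$ has the form $c=c'q_{i+s}$ with $1\le s\le n-i$ and $0<c'<p^s$, $p\nmid c'$. Then $p^s$ divides $\binom{q_i}{c}$, so the corresponding term is
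\[
\Bigl\langle P^{c'}Q^{p^s-c'},\tbinom{q_i}{c}r\Bigr\rangle_{i+s}\in\cF_{i+1}.
\]

By \eqref{eq:rule1} and \eqref{eq:rule2}, each element of $\cF_i$ is congruent modulo $\cF_{i+1}$ to a sum $\sum_j\langle P_{ij},r_{ij}\rangle_i$. Applying this for $i=0,\ldots,n$ in turn, we find that every element of $\cF_0$ equals $\theta\circ F$ for a polynomial map $F$ with coefficients in $k$.

This applies to the functions $\theta(x)+\theta(y)$, $-\theta(x)$, $\theta(x)\theta(y)$, and to $\tau(a):=\langle a,1\rangle_0$. Since $k_s$ is infinite, the ring axioms and the rule $\tau(ab)=\tau(a)\tau(b)$ hold as identities between the resulting polynomials. Moreover, $0$ and $1=\tau(1)$ have coordinates in $k$. We thus obtain $\Rs$ and $\tau$, with $\Rs(k_s)=R'$ and $\Rs(k)=R$.

Finally, let $f$ vanish as in (ii), and suppose that its coefficients lie in $\frm^i$. Reducing modulo $\frm^{i+1}R'$ gives a Laurent polynomial with coefficients in the vector space $V_i\otimes_kk_s$. It vanishes whenever all its arguments belong to the infinite set $\{a^{p^n}\mid a\in k_s^\times\}$, so it is zero. Hence the coefficients of $f$ lie in $\frm^{i+1}$, and $f=0$ by induction.
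\end{proof}

\subsection{The conjugacy theorem}

Over a field, Theorem~\ref{th:BT} amounts to saying that any two split tori commute after one of them is conjugated. It is this formulation that we extend, since it can be expressed by polynomial equations.

\begin{theorem}\label{th:tori}
Let $R$ be a Henselian local ring and let $\Hs$ be an affine group scheme of finite presentation over $R$. For any homomorphisms $\lambda\colon\Gm^a\to\Hs$ and $\mu\colon\Gm^b\to\Hs$ over $R$, there exists $g\in\Hs(R)$ such that $g\lambda g^{-1}$ and $\mu$ commute, i.e., their values on $C$-points commute for every commutative $R$-algebra $C$.
\end{theorem}

\begin{proof}
Embed the scheme $\Hs$ in an affine space. The differences between the coordinates of
\[
g\lambda(t)g^{-1}\mu(u)\quad\text{and}\quad\mu(u)g\lambda(t)g^{-1}
\]
are finitely many Laurent polynomials $f_\nu(g;t,u)$ in $t=(t_1,\ldots,t_a)$ and $u=(u_1,\ldots,u_b)$, with coefficients in the coordinate ring of $\Hs$. Let $\Ys\subset\Hs$ be the closed subscheme where all these coefficients vanish. It is given by a finite system of polynomial equations, and its formation commutes with change of ground ring. We must prove that $\Ys(R)\ne\varnothing$.

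First, let $R=k$ be a field, and embed $\Hs$ in some $\GLs_N$. By \cite[Proposition~2.2]{Bor}, the closed subgroup $\Hs_0$ of $\GLs_N$ generated by the images of $\lambda$ and $\mu$ is smooth, connected and defined over $k$. Its points over an algebraic closure of $k$ belong to $\Hs$, so $\Hs_0(k)\subset\Hs(k)$. Each of the two images is a split torus, and hence lies in a maximal split torus of $\Hs_0$. Theorem~\ref{th:BT} gives the required $g$.

Second, let $R$ be as in Lemma~\ref{lm:greenberg}. For a commutative $k$-algebra $C$, the ring $\Rs(C)$ is an algebra over $\Rs(k)=R$, so we can put
\[
\Hs'(C):=\Hs(\Rs(C)).
\]
In the coordinates of $\Rs$, each equation of $\Hs$ becomes a finite system of polynomial equations over $k$. Thus $\Hs'$ is an affine group scheme of finite type over $k$, and $\Hs'(k)=\Hs(R)$. Applying $\tau$ in each coordinate, we obtain homomorphisms $\lambda\circ\tau$ and $\mu\circ\tau$ from split $k$-tori to $\Hs'$. By the first case, there is $g\in\Hs(R)$ such that $g(\lambda\circ\tau)g^{-1}$ commutes with $\mu\circ\tau$. Hence the Laurent polynomials $f_\nu(g;t,u)$ over $R$ vanish whenever all $t_i$ and $u_j$ lie in $\tau(k_s^\times)$. They are zero by Lemma~\ref{lm:greenberg}(ii), so $g\in\Ys(R)$.

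Third, let $(R,\frm)$ be the henselization of a local ring of a finitely generated $\ZZ$-algebra. Its residue field is finitely generated over the prime field, so the second case applies to every $R/\frm^n$. Since $R$ is excellent, Theorem~\ref{th:approx} gives $\Ys(R)\ne\varnothing$.

Finally, let $(R,\frm)$ be any Henselian local ring. The group scheme $\Hs$ and the homomorphisms $\lambda$ and $\mu$ are described by finitely many polynomials satisfying finitely many identities. They therefore come from a finitely generated subring $B\subset R$. Let $R_0$ be the henselization of $B_{B\cap\frm}$. By its universal property, the inclusion $B\to R$ factors through $R_0$. The third case gives a solution over $R_0$, whose image belongs to $\Ys(R)$.
\end{proof}

\section{Almost fine gradings over a commutative ring}\label{se:almost_fine}

In this section $\cA$ is a finite algebra over $R$.

\subsection{From group schemes to algebras}

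Two lemmas are needed before Theorem~\ref{th:tori} can be applied to gradings. The first disposes of infinite families of operations.

\begin{lemma}\label{lm:operations}
There is a finite subfamily of the operations of $\cA$ that defines the same group $\Aut(\cA)$.
\end{lemma}

\begin{proof}
We may assume that $R$ is Noetherian. Let $a_1,\ldots,a_m$ generate the module $\cA$, and let $X=(X_{ij})$ be an $m\times m$ matrix of variables. For each operation $\varphi$ and indices $i_1,\ldots,i_n$, write $\varphi(a_{i_1},\ldots,a_{i_n})=\sum_ic_ia_i$ and form the element
\[
\sum_{i,j}a_j\otimes c_iX_{ij}-\sum_{j_1,\ldots,j_n}\varphi(a_{j_1},\ldots,a_{j_n})\otimes X_{i_1j_1}\cdots X_{i_nj_n}
\]
of $\cA\otimes_RR[X]$. A linear map $\psi$ with $\psi(a_i)=\sum_jx_{ij}a_j$ preserves $\varphi$ if and only if all the elements attached to $\varphi$ vanish at $X=(x_{ij})$. As $\cA\otimes_RR[X]$ is a Noetherian $R[X]$-module, the submodule generated by all these elements is generated by finitely many of them. Take the operations to which the latter are attached.
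\end{proof}

The second lemma replaces the automorphism functor of $\cA$ by a group scheme. Its points are automorphisms of a free presentation of $\cA$, together with correction terms for the operations.

\begin{lemma}\label{lm:cover}
Assume that $(R,\frm)$ is local and that $\cA$ has finitely many operations. Then there exist an affine group scheme $\Hs$ of finite presentation over $R$ and homomorphisms $\rho\colon\Hs(C)\to\Aut_C(\cA\otimes_RC)$, natural in the commutative $R$-algebra $C$, with the following property. For every $\ZZ^a$-grading $\cA=\bigoplus_l\cA_l$, there is a homomorphism $\lambda\colon\Gm^a\to\Hs$ such that $\rho(\lambda(t))$ acts on $\cA_l\otimes_RC$ as the scalar $t^l=t_1^{l_1}\cdots t_a^{l_a}$.
\end{lemma}

\begin{proof}
Choose surjections $\epsilon\colon P_0\to\cA$ and $d\colon P_1\to N:=\ker\epsilon$ from free modules of finite rank, such that the induced maps $P_0/\frm P_0\to\cA/\frm\cA$ and $P_1/\frm P_1\to N/\frm N$ are bijective. Regard $d$ as a map to $P_0$. Set
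\[
E_i=\bigoplus_\varphi\Hom_R\bigl(P_0^{\otimes n(\varphi)},P_i\bigr)\qquad(i=0,1).
\]
These modules are free of finite rank, and composition with $d$ gives a map $d\colon E_1\to E_0$. Call $v=(v_\varphi)\in E_0$ a \emph{lift} if $\epsilon v_\varphi=\varphi\,\epsilon^{\otimes n(\varphi)}$ for all $\varphi$. Since $P_0$ is free, lifts exist and any two differ by an element of $d(E_1)$. Fix a lift $v$.

Let $\Ks\subset\GLs(P_0)\times\GLs(P_1)$ be the group scheme of pairs $g=(g_0,g_1)$ with $g_0d=dg_1$. It acts linearly on $E_0$ and $E_1$, and $d$ is equivariant. Hence the semidirect product of the vector group of $E_1$ with $\Ks$ acts on $E_0$ by
\[
(h,g)\cdot x=g\cdot x+dh.
\]
Define $\Hs$ as the stabilizer of $v$. It is affine and finitely presented. If $(h,g)\in\Hs(C)$, then $g_0$ induces a linear automorphism $\rho(h,g)$ of the cokernel $\cA\otimes_RC$ of $P_1\otimes_RC\to P_0\otimes_RC$. This automorphism preserves the operations, because $g\cdot v=v-dh$ and $\epsilon d=0$.

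Now take a $\ZZ^a$-grading on $\cA$. Choose homogeneous elements whose classes form a basis of $\cA/\frm\cA$, and choose a preimage of each in $P_0$. By Nakayama's lemma these preimages form a basis of $P_0$, so $P_0$ acquires a grading for which $\epsilon$ preserves degrees. Then $N$ is a graded submodule, and the same procedure grades $P_1$ so that $d$ preserves degrees. These two gradings define a homomorphism $\kappa\colon\Gm^a\to\Ks$.

By choosing homogeneous values on tensor products of basis elements, we obtain a lift $v'$ that preserves degrees, i.e., is fixed by $\kappa$. Write $v=v'+dh_0$ with $h_0\in E_1$, so that $v=(h_0,1)\cdot v'$. Then
\[
\lambda(t):=(h_0,1)\,(0,\kappa(t))\,(h_0,1)^{-1}=\bigl(h_0-\kappa(t)\cdot h_0,\ \kappa(t)\bigr)
\]
fixes $v$ and has the required action on $\cA\otimes_RC$.
\end{proof}

\begin{proposition}\label{prop:compatible}
Let $R$ be a finite product of Henselian local rings. Let $\Gamma$ be a grading on $\cA$, and let $\Lambda_1$ and $\Lambda_2$ be lattice gradings, each compatible with $\Gamma$. Then $\psi(\Lambda_1)$ is compatible with $\Lambda_2$ for some $\psi\in\Stab(\Gamma)$.
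\end{proposition}

\begin{proof}
Adjoin the projections of $\Gamma$ to $\cA$ as unary operations. The new algebra is finite, its automorphism group is $\Stab(\Gamma)$, and $\Lambda_1$, $\Lambda_2$ are lattice gradings on it. So we may assume that $\Gamma$ is trivial. By Lemma~\ref{lm:operations}, we may also assume that there are finitely many operations. A decomposition of $R$ as a product decomposes $\cA$, its $\ZZ^a$-gradings and its automorphism group accordingly, so we may assume that $R$ is local.

Take $\Hs$ and $\rho$ from Lemma~\ref{lm:cover}, and let $\lambda$ and $\mu$ correspond to $\Lambda_1$ and $\Lambda_2$. Choose $g\in\Hs(R)$ as in Theorem~\ref{th:tori} and set $\psi=\rho(g)$. Let $p_l$ and $p'_m$ be the projections of $\Lambda_1$ and $\Lambda_2$, and let $C$ be the ring of Laurent polynomials over $R$ in $t$ and $u$. The operators
\[
\sum_l\psi p_l\psi^{-1}\otimes t^l\quad\text{and}\quad\sum_mp'_m\otimes u^m
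\]
on $\cA\otimes_RC$ commute. Comparing the coefficients of $t^lu^m$, we see that $\psi p_l\psi^{-1}$ commutes with $p'_m$.
\end{proof}

\subsection{Almost fine gradings}

\begin{df}\label{df:almost_fine}
A grading $\Gamma$ on $\cA$ is \emph{almost fine} if every $\ZZ$-grading compatible with $\Gamma$ is a coarsening of $\Gamma$.
\end{df}

By \S\ref{sse:compatible}, the same is then true of every lattice grading compatible with $\Gamma$. A group grading with no proper refinement among group gradings is almost fine, and likewise for abelian group gradings: if $\Lambda$ is a $\ZZ$-grading compatible with a $G$-grading $\Gamma$, then $\Gamma\wedge\Lambda$ is a $(G\times\ZZ)$-grading.

Denote by $\Diag(\Gamma)$ the group of automorphisms of $\cA$ that act as a scalar on each component of $\Gamma$. Part (i) below shows that our definition extends \cite[Definition~3.2]{EK}.

\begin{proposition}\label{prop:field}
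Let $R$ be a field and let $\Gamma$ be a grading on $\cA$.
\begin{enumerate}
\item[(i)] If $R$ is algebraically closed, then $\Gamma$ is almost fine if and only if $\Diag(\Gamma)^\circ$ is a maximal torus of $\Stab(\Gamma)$.
\item[(ii)] If $\chr R=0$, then $\Gamma$ is almost fine if and only if every derivation that preserves the components of $\Gamma$ and is diagonalizable over $R$ acts as a scalar on each component.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $\ZZ$-gradings compatible with $\Gamma$ correspond to the cocharacters of $\Stab(\Gamma)$, and the coarsenings of $\Gamma$ among them to the cocharacters of $\Diag(\Gamma)$. A torus is generated by the images of its cocharacters. So $\Gamma$ is almost fine if and only if every torus of $\Stab(\Gamma)$ lies in $\Diag(\Gamma)^\circ$. As the latter torus is central, this is equivalent to its maximality.

(ii) The eigenspaces of such a derivation form a grading compatible with $\Gamma$, by the subgroup of $(R,+)$ that the eigenvalues generate. This is a lattice grading. Conversely, a $\ZZ$-grading is the eigenspace decomposition of the derivation that multiplies each homogeneous element by its degree.
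\end{proof}

The notion depends on the ground field. For example, by (ii) every grading on $\mathfrak{so}_3(\RR)$ is almost fine, whereas the trivial grading on its complexification is not.

\subsection{The canonical refinement}

A \emph{lattice refinement} of $\Gamma$ is a grading of the form $\Gamma\wedge\Lambda$, where $\Lambda$ is a lattice grading compatible with $\Gamma$.

\begin{theorem}\label{th:canonical}
Let $R$ be a finite product of Henselian local rings. Then every grading $\Gamma$ on $\cA$ has an almost fine lattice refinement, and $\Stab(\Gamma)$ acts transitively on the set of these refinements.
\end{theorem}

\begin{proof}
Let $J$ be the Jacobson radical of $R$. By Nakayama's lemma, the number of components of any grading is at most the length of $\cA/J\cA$, which is finite. Choose a lattice refinement $\Delta=\Gamma\wedge\Lambda$ with as many components as possible. If a $\ZZ$-grading $\Lambda'$ is compatible with $\Delta$, then $\Delta\wedge\Lambda'=\Gamma\wedge(\Lambda\wedge\Lambda')$ is a lattice refinement of $\Gamma$, so it equals $\Delta$. Thus $\Lambda'$ is a coarsening of $\Delta$, and $\Delta$ is almost fine.

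Let $\Delta_1=\Gamma\wedge\Lambda_1$ and $\Delta_2=\Gamma\wedge\Lambda_2$ be almost fine lattice refinements. By Proposition~\ref{prop:compatible}, after moving $\Lambda_1$ and $\Delta_1$ by an element of $\Stab(\Gamma)$, we may assume that $\Lambda_1$ and $\Lambda_2$ are compatible. Then $\Lambda_2$ is compatible with $\Delta_1$, and hence is a coarsening of $\Delta_1$. So is $\Gamma$, and therefore $\Delta_1$ refines $\Delta_2$. By symmetry, $\Delta_1=\Delta_2$.
\end{proof}

\section{Classification of gradings over Henselian rings}\label{se:classification}

With Theorem~\ref{th:canonical} available, we can follow the line of argument of \cite[\S 4]{EK}. The next definition is taken from there.

\begin{df}\label{df:admissible}
Let $\Delta$ be an almost fine group grading with support $S$. A homomorphism $\alpha\colon U(\Delta)\to G$ is \emph{admissible} if the map $s\mapsto(\alpha(s),\pi_\Delta(s))$ is injective on $S$. The same term is used for homomorphisms defined on $U_\ab(\Delta)$.
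\end{df}

\begin{lemma}\label{lm:admissible}
The homomorphism $\alpha$ is admissible if and only if $\Delta$ is a lattice refinement of ${}^\alpha\Delta$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_\Delta$. Admissibility means that $\Delta={}^\alpha\Delta\wedge{}^\pi\Delta$, and ${}^\pi\Delta$ is a lattice grading. Conversely, let $\Delta={}^\alpha\Delta\wedge\Lambda$ for a $\ZZ^a$-grading $\Lambda$. Then $\Lambda={}^\beta\Delta$ for some $\beta\colon U(\Delta)\to\ZZ^a$, and $(\alpha,\beta)$ is injective on $S$. Since $\beta$ factors through $\pi$, the map $(\alpha,\pi)$ is injective on $S$ as well.
\end{proof}

\begin{theorem}\label{th:main}
Let $R$ be a finite product of Henselian local rings, for instance any field, and let $\cA$ be a finite algebra over $R$. Choose one grading $\Gamma_i$, $i\in I$, from each equivalence class of almost fine group gradings on $\cA$. Let $G$ be any group.
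\begin{enumerate}
\item[(i)] Every $G$-grading on $\cA$ is isomorphic to ${}^\alpha\Gamma_i$ for some $i\in I$ and some admissible $\alpha\colon U(\Gamma_i)\to G$.
\item[(ii)] For admissible $\alpha\colon U(\Gamma_i)\to G$ and $\alpha'\colon U(\Gamma_j)\to G$, the gradings ${}^\alpha\Gamma_i$ and ${}^{\alpha'}\Gamma_j$ are isomorphic if and only if $i=j$ and $\alpha=\alpha'\circ w$ for some $w\in W(\Gamma_i)$.
\end{enumerate}
For abelian $G$, the same holds with abelian group gradings in place of group gradings and $U_\ab$ in place of $U$.
\end{theorem}

\begin{proof}
(i) Let $\Gamma$ be a $G$-grading, and let $\Delta$ be an almost fine lattice refinement of $\Gamma$. Since $\Delta$ comes from a $(G\times\ZZ^a)$-grading, it is a group grading, and an abelian group grading if $G$ is abelian. Hence $\psi(\Delta)=\Gamma_i$ for some $i\in I$ and $\psi\in\Aut(\cA)$. Now $\Gamma_i$ is a lattice refinement of $\psi(\Gamma)$. Thus $\psi(\Gamma)={}^\alpha\Gamma_i$ for a homomorphism $\alpha$, which is admissible by Lemma~\ref{lm:admissible}.

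(ii) Put $\Gamma'={}^{\alpha'}\Gamma_j$, and suppose $\psi({}^\alpha\Gamma_i)=\Gamma'$ with $\psi\in\Aut(\cA)$. By Lemma~\ref{lm:admissible}, both $\psi(\Gamma_i)$ and $\Gamma_j$ are almost fine lattice refinements of $\Gamma'$. By Theorem~\ref{th:canonical}, we can compose $\psi$ with an element of $\Stab(\Gamma')$ so that, in addition, $\psi(\Gamma_i)=\Gamma_j$. Then $i=j$ and $\psi\in\Aut(\Gamma_i)$. If $w$ is the class of $\psi$, then \eqref{eq:weyl} gives $\alpha\circ w^{-1}=\alpha'$. The converse also follows from \eqref{eq:weyl}.
\end{proof}

The same data determine the Weyl group of every group grading.

\begin{corollary}\label{cor:weyl}
In the setting of Theorem~\ref{th:main}, let $\Gamma={}^\alpha\Gamma_i$ with $\alpha$ admissible. Let $N\subset W(\Gamma_i)$ be the subgroup that preserves the partition of the support of $\Gamma_i$ into fibres of $\alpha$. Then
\[
W(\Gamma)\simeq N/\{w\in W(\Gamma_i)\mid\alpha\circ w=\alpha\}.
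\]
\end{corollary}

\begin{proof}
The preimage of $N$ in $\Aut(\Gamma_i)$ is $\Aut(\Gamma_i)\cap\Aut(\Gamma)$. This gives a homomorphism $N\to W(\Gamma)$ with the indicated kernel. For any $\psi\in\Aut(\Gamma)$, the grading $\psi(\Gamma_i)$ is an almost fine lattice refinement of $\Gamma$. By Theorem~\ref{th:canonical}, the coset $\Stab(\Gamma)\psi$ meets $\Aut(\Gamma_i)$, which proves surjectivity.
\end{proof}

For torsion-free abelian groups, a single almost fine grading is enough.

\begin{corollary}\label{cor:cartan}
In the setting of Theorem~\ref{th:main}, $\cA$ has an almost fine lattice grading $\Delta$, unique up to equivalence. For every torsion-free abelian group $G$, induction from $\Delta$ gives a bijection from $\Hom(L(\Delta),G)/W(\Delta)$ onto the set of isomorphism classes of $G$-gradings on $\cA$.
\end{corollary}

\begin{proof}
Every homomorphism $U(\Gamma_i)\to G$ factors through $\pi_{\Gamma_i}$. So it is admissible if and only if $\pi_{\Gamma_i}$ is injective on the support, i.e., $\Gamma_i$ comes from a lattice grading. This condition involves neither $G$ nor the homomorphism. By Theorem~\ref{th:main} for the trivial group, it holds for exactly one $i$. Now apply the theorem to $G$.
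\end{proof}

\begin{example}\label{ex:Lie}
Let $R$ be a Noetherian Henselian local domain whose field of fractions has characteristic $0$, such as $\ZZ_p$ or $\ZZ_p[[x,y]]$. Let $\frg$ be a split semisimple Lie algebra over that field, with splitting Cartan subalgebra $\frh$ and root system $\Phi$. Consider any $R$-subalgebra $\cL\subset\frg$ that is finitely generated as a module, spans $\frg$, and is the sum of its intersections with $\frh$ and the root spaces. We do not require $\cL$ to be free.

A $\ZZ$-grading on $\cL$ compatible with the root grading $\Delta$ extends to $\frg$, where its degree derivation must be $\ad h$ for some $h\in\frh$. Hence $\Delta$ is almost fine and $L(\Delta)=\ZZ\Phi$. By Corollary~\ref{cor:cartan}, every grading on $\cL$ by a torsion-free abelian group $G$ is carried to a coarsening of $\Delta$ by an automorphism of $\cL$ itself. The isomorphism classes are parametrized by $\Hom(\ZZ\Phi,G)/W(\Delta)$.
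\end{example}

\begin{example}\label{ex:KS}
Suppose that all operations of $\cA$ are unary, so that $\cA$ is a module over the associative $R$-algebra they generate. A $G$-grading is then a decomposition into submodules indexed by $G$. It is almost fine if and only if its components are indecomposable, and its universal group is free on the support, so every homomorphism is admissible. For trivial $G$, Theorem~\ref{th:main} is therefore the Krull--Schmidt theorem for $\cA$.
\end{example}

\section{From the classification to the Henselian property}\label{se:converse}

We now show that the hypothesis on $R$ cannot be weakened. A nonzero commutative ring is called \emph{connected} if its only idempotents are $0$ and $1$.

\begin{lemma}\label{lm:counterexample}
Let $B$ be a commutative $R$-algebra that is connected but not local. Then there is a unital associative $B$-algebra $\cA$, free of rank $9$ over $B$, with two lattice gradings $\Lambda_e$ and $\Lambda_f$ such that $\psi(\Lambda_f)$ is not compatible with $\Lambda_e$ for any automorphism $\psi$ of the $R$-algebra $\cA$.
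\end{lemma}

\begin{proof}
Choose $x\in B$ such that neither $x$ nor $1-x$ is invertible. Let $\cO\subset M_3(\ZZ[X])$ be the subring of matrices whose $(3,1)$ and $(3,2)$ entries are divisible by $X(1-X)$. Put $\cA=\cO\otimes_{\ZZ[X]}B$, where $X$ acts on $B$ as $x$.

The ring $\cO$, and hence $\cA$, has two complete systems of orthogonal idempotents. One consists of the diagonal matrix units $e_1,e_2,e_3$, and the other of
\[
f_1=e_1,\qquad
f_2=\begin{pmatrix}0&0&0\\0&X&1\\0&X(1-X)&1-X\end{pmatrix},\qquad
f_3=1-f_1-f_2.
\]
Each $f_j$ is a matrix of rank one, so $f_jaf_j=\tr(f_ja)f_j$ for all $a\in\cO$. It follows that $f_j\cA f_j=Bf_j$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\ZZ^3$. Define $\Lambda_e$ by giving $e_i\cA e_j$ degree $\varepsilon_i-\varepsilon_j$, and define $\Lambda_f$ in the same way. Their components of degree $0$ are the commutative algebras $\bigoplus_iBe_i\simeq B^3$ and $\bigoplus_jBf_j$.

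The idempotents $e_1$ and $e_2$ generate the same two-sided ideal of $\cA$. In contrast, $f_1,f_2,f_3$ are nonzero and generate three different ideals. Indeed, the $(3,3)$ entry defines a ring homomorphism $\cA\to B/(x(1-x))$, which sends them to $0$, $1-x$ and $x$. These three elements generate different ideals, as one sees by reducing modulo a maximal ideal containing $x$ and modulo one containing $1-x$. Thus no automorphism maps $\{f_1,f_2,f_3\}$ onto $\{e_1,e_2,e_3\}$.

Suppose that $\psi(\Lambda_f)$ is compatible with $\Lambda_e$. Then $\Lambda_e$ restricts to a grading on the commutative ring $\cZ=\psi(\bigoplus_jBf_j)$. Its homogeneous elements of nonzero degree are nilpotent, since the support is finite. Let $z=\sum_lz_l$ be the homogeneous decomposition of an idempotent of $\cZ$. Then $z$ and $\sum_lz_lt^l$ are idempotents of a Laurent polynomial ring over $\cZ$, and their difference is nilpotent. They are therefore equal, so $z$ has degree $0$.

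It follows that the $\psi(f_j)$ are three nonzero orthogonal idempotents of $\bigoplus_iBe_i$. As $B$ is connected, they are $e_1,e_2,e_3$ in some order, a contradiction.
\end{proof}

\begin{theorem}\label{th:converse}
For a commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is a finite product of Henselian local rings;
\item[(ii)] the map \eqref{eq:main} is bijective for every finite algebra $\cA$ over $R$ and every group $G$;
\item[(iii)] the map \eqref{eq:main} is bijective whenever $\cA$ is a unital associative algebra that is finitely generated and projective as an $R$-module, and $G=\ZZ^a$ with $a\ge 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:main} gives (i) $\Rightarrow$ (ii), and (iii) is a special case of (ii).

Assume (iii), and let $\cA$ be an algebra as described there. A homomorphism $U(\Gamma_i)\to\ZZ^a$ is admissible if and only if $\pi_{\Gamma_i}$ is injective on the support. By the case $a=0$, this holds for exactly one $i$. Consequently:
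\begin{itemize}
\item[$(*)$] there is a grading $\Delta$ on $\cA$ such that every lattice grading on $\cA$ is isomorphic to a coarsening of $\Delta$.
\end{itemize}

Let $B$ be a commutative $R$-algebra that is finitely generated and projective as a module. If $1=b_1+\cdots+b_m$ with nonzero orthogonal idempotents $b_j\in B$, then $B[z]/(z^2)$ has a $\ZZ$-grading with $B$ in degree $0$ and $b_jBz$ in degree $j$. By $(*)$, the number $m$ is bounded. So $B$ is a finite product of connected rings, each finitely generated and projective over $R$.

Each of these factors is local. Otherwise, apply Lemma~\ref{lm:counterexample} to it. The resulting algebra is finitely generated and projective over $R$, so by $(*)$ there are automorphisms $\psi_1$ and $\psi_2$ such that $\psi_1(\Lambda_e)$ and $\psi_2(\Lambda_f)$ have a common refinement. Then $\psi_1^{-1}\psi_2(\Lambda_f)$ is compatible with $\Lambda_e$, contrary to the lemma.

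Taking $B=R$, we find that $R$ is a finite product of local rings $R_j$. Taking $B=R_j[X]/(f)$ with $f$ monic, we find that each $R_j$ is Henselian.
\end{proof}

\begin{example}
For $R=B=\ZZ$ and $x=3$, the algebra of Lemma~\ref{lm:counterexample} is the order
\[
\begin{pmatrix}\ZZ&\ZZ&\ZZ\\ \ZZ&\ZZ&\ZZ\\ 6\ZZ&6\ZZ&\ZZ\end{pmatrix}.
\]
The classification by almost fine gradings fails for this order. By Theorem~\ref{th:main}, it holds for each of its $p$-adic completions and for each of its finite quotients.
\end{example}

\begin{thebibliography}{BKR18}

\bibitem[BKR18]{BKR} Y.~Bahturin, M.~Kochetov, and A.~Rodrigo-Escudero, \emph{Gradings on classical central simple real Lie algebras}, J.~Algebra \textbf{506} (2018), 1--42.

\bibitem[BS20]{BS} A.~Bertapelle and T.~Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem[Bor91]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics \textbf{126}, Springer-Verlag, New York, 1991.

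\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., New Mathematical Monographs \textbf{26}, Cambridge University Press, Cambridge, 2015.

\bibitem[Cor16]{Cor} Y.~Cornulier, \emph{Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups}, Bull. Soc. Math. France \textbf{144} (2016), 693--744.

\bibitem[EGA4]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967), 5--361.

\bibitem[EK13]{EKmon} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Mathematical Surveys and Monographs \textbf{189}, American Mathematical Society, Providence, RI, 2013.

\bibitem[EK23]{EK} A.~Elduque and M.~Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, arXiv:2308.07230.

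\bibitem[Eva73]{Eva} E.G.~Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

\bibitem[Gre61]{Gre} M.J.~Greenberg, \emph{Schemata over local rings}, Ann. of Math. (2) \textbf{73} (1961), 624--648.

\bibitem[HS26]{HS} F.~de~Mattos Chafik Hindi and W.~Sch\"utzer, \emph{A classification of group gradings on incidence algebras over commutative rings}, arXiv:2609.21184.

\bibitem[PP75]{PP} G.~Pfister and D.~Popescu, \emph{Die strenge Approximationseigenschaft lokaler Ringe}, Invent. Math. \textbf{30} (1975), 145--174.

\bibitem[Pop86]{Pop} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[Ron18]{Ron} G.~Rond, \emph{Artin approximation}, J.~Singul. \textbf{17} (2018), 108--192.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, et al., \emph{Sch\'emas en groupes}, Lecture Notes in Mathematics \textbf{151}, \textbf{152}, \textbf{153}, Springer-Verlag, Berlin, 1970.

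\bibitem[Sta12]{Sta} A.~Stasinski, \emph{Reductive group schemes, the Greenberg functor, and associated algebraic groups}, J.~Pure Appl. Algebra \textbf{216} (2012), 1092--1101.

\end{thebibliography}
\end{document}
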